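\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ai}{\mathsf A_\beta}
\newcommand{\Ha}{\mathsf H_a}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fn}[2]{\|#1\|_{\HH_{#2}}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Optimal rates in the operator level hard-to-soft transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dumaz, Li and Valk\'o coupled the stochastic Bessel and Airy operators so that the rescaled Bessel resolvent converges a.s.\ in Hilbert--Schmidt norm as the hard edge parameter $a$ grows. We find the speed of this convergence for every $\beta>0$. The error is a.s.\ asymptotic to an explicit constant times $a^{-1/6}$, and no coupling has a smaller constant. In operator norm the error is of order $a^{-1/3}$. A small translation of the noise lowers it to $a^{-1/2}$, which is the best order among all couplings. We obtain the optimal order in every Schatten norm, and show that the eigenvalues converge at rate $a^{-2/3}$ in the translated coupling.
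\end{abstract}

\section{Introduction}

For $\beta>0$ and $a>-1$, the Laguerre $\beta$-ensemble is the law on $\R_+^n$ with density proportional to $\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_k\lambda_k^{\beta(a+1)/2-1}e^{-\beta\lambda_k/2}$. Its smallest points have two kinds of scaling limits. For fixed $a$, Ram\'irez and Rider \cite{RR} identified the limit as the spectrum of the stochastic Bessel operator
\[
\mathfrak G_{\beta,a}=-\frac1{m_a}\frac{d}{dx}\frac1{s_a}\frac{d}{dx},\qquad
m_a=e^{-(a+1)x-\frac2{\sqrt\beta}B_a(x)},\quad s_a=e^{ax+\frac2{\sqrt\beta}B_a(x)},
\]
on $L^2(\R_+,m_a)$. If $a\to\infty$ with $n$, the limit is the spectrum of the stochastic Airy operator
\[
\Ai=-\frac{d^2}{dx^2}+x+\frac2{\sqrt\beta}B'
\]
on $L^2(\R_+)$. Here $B_a$ and $B$ are standard Brownian motions, and both operators have a Dirichlet condition at $0$. The second limit is due to Ram\'irez, Rider and Vir\'ag \cite{RRV} when $\liminf a/n>0$, and to Li, Valk\'o and Xu \cite{LVX} when $a/n\to0$.

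As $a\to\infty$ the first spectrum, suitably rescaled, converges to the second. This hard-to-soft transition was proved in \cite{BF} for the classical values of $\beta$, and in \cite{RR,RRs} in general. Dumaz, Li and Valk\'o lifted it to the operators. With $(\theta_af)(x)=f(a^{2/3}x)$, set
\[
\Ha=a^{-4/3}\big(\theta_a^{-1}m_{2a}^{1/2}\,\mathfrak G_{\beta,2a}\,m_{2a}^{-1/2}\theta_a-a^2\big),\qquad \Delta_a=\Ha^{-1}-\Ai^{-1}.
\]
Both operators act on $L^2(\R_+)$. We call $B_{2a}(x)=a^{-1/3}B(a^{2/3}x)$ the \emph{standard coupling}.

\begin{theorem}[Operator level transition, \cite{DLV}]\label{t:DLV}
In the standard coupling, $\Delta_a\to0$ a.s.\ in Hilbert--Schmidt norm as $a\to\infty$.
\end{theorem}

The speed of convergence is left open in \cite{DLV}, where a heuristic indicates that the method used there would give a logarithmic rate at best. We know of no later bound. Rates are available for a different question, the approximation of the limit operators by finite matrices: see Valk\'o and Vir\'ag \cite{VV} and the sharp results of Kwak \cite{Kwak}. Operator level transitions from the edges to the bulk are proved in \cite{PP,Pain}. For the law of the smallest point in the hard-to-soft transition, expansions in powers of $a^{-2/3}$ are known when $\beta=2$ \cite{Bor1,YZ} and $\beta=1,4$ \cite{Bor2}. These use the determinantal formulas special to those values.

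Write $s_1(X)\ge s_2(X)\ge\cdots$ for the singular values of $X$, and $\|X\|_p=(\sum_ks_k(X)^p)^{1/p}$. Thus $\|X\|_2$ is the Hilbert--Schmidt norm and $\|X\|_\infty=\|X\|$ is the operator norm. Only $p>3/2$ is of interest, since $\Ha^{-1}$ is trace class while $s_k(\Ai^{-1})\asymp k^{-2/3}$. For $3/2<p<\infty$ let
\[
c_p=\Big(\frac1{2\pi}\int_0^\infty\!\!\int_\R\Big(\frac1{\mathfrak a}-\frac1{\mathfrak h}\Big)^pd\xi\,dy\Big)^{1/p},\qquad
\mathfrak a=\xi^2+y,\quad \mathfrak h=e^y(1+\xi^2)-1 .
\]
This is finite and positive, because $0<1/\mathfrak a-1/\mathfrak h\le\min(1,1/\mathfrak a)$. It does not depend on $\beta$. Let $D=d/dx$, let $\psi_\infty$ be the $L^2$ solution of $\Ai\psi=0$ with $\psi(0)=1$, and define
\begin{equation}\label{e:T0}
\mathsf T=\tfrac12\big(\psi_\infty\otimes\psi_\infty-\Ai^{-2}-D\Ai^{-1}-(D\Ai^{-1})^*\big).
\end{equation}

\begin{theorem}[Exact rate in the standard coupling]\label{t:std}
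Fix $\beta>0$. In the standard coupling the following hold a.s.\ as $a\to\infty$. We have $\|\Delta_a-a^{-1/3}\mathsf T\|=O(a^{-2/3})$, with $0<\|\mathsf T\|_p<\infty$ for $p>2$, and
\begin{align*}
a^{2/3-1/p}\|\Delta_a\|_p&\to c_p&&\text{for }3/2<p<3,\\
a^{1/3}\|\Delta_a\|_3&\to(c_3^3+\|\mathsf T\|_3^3)^{1/3},\\
a^{1/3}\|\Delta_a\|_p&\to\|\mathsf T\|_p&&\text{for }3<p\le\infty.
\end{align*}
In particular, the Hilbert--Schmidt error in Theorem \ref{t:DLV} is $(c_2+o(1))\,a^{-1/6}$.
\end{theorem}

The term $\mathsf T$ can be cancelled by translating the noise. The \emph{shifted coupling} is
\[
B_{2a}(x)=a^{-1/3}\big(B(a^{2/3}x+h)-B(h)\big),\qquad h=\tfrac12a^{-1/3}.
\]

\begin{theorem}[A faster coupling]\label{t:shift}
Fix $\beta>0$. In the shifted coupling, a.s.,
\[
a^{2/3-1/p}\|\Delta_a\|_p\to c_p\quad\text{for }3/2<p<6,\qquad \|\Delta_a\|_p=O(a^{-1/2})\quad\text{for }6\le p\le\infty .
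\]
\end{theorem}

\begin{theorem}[Lower bounds for all couplings]\label{t:low}
Fix $\beta>0$, and for each $a$ couple $B_{2a}$ and $B$ in an arbitrary way.
\begin{enumerate}
\item[(i)] If $3/2<p<\infty$ and $c<c_p$, then $\PP(\|\Delta_a\|_p\ge c\,a^{1/p-2/3})\to1$.
\item[(ii)] $\lim_{c\downarrow0}\liminf_{a\to\infty}\PP(\|\Delta_a\|\ge c\,a^{-1/2})=1$.
\end{enumerate}
\end{theorem}

Hence the optimal rate is $a^{-\min(2/3-1/p,\,1/2)}$ for all $3/2<p\le\infty$, and a single coupling attains it for every $p$. For $p<6$ the optimal constant is $c_p$. We do not determine the optimal constant for $p\ge6$.

The eigenvalues converge faster than the operators. Let $\lambda_{1,a}<\lambda_{2,a}<\cdots$ and $\lambda_1<\lambda_2<\cdots$ be the eigenvalues of $\Ha$ and $\Ai$.

\begin{theorem}[Rate for the eigenvalues]\label{t:ev}
Fix $\beta>0$. In the shifted coupling, a.s.,
\begin{equation}\label{e:supk}
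\sup_{k\ge1}\big|\lambda_{k,a}^{-1}-\lambda_k^{-1}\big|\asymp a^{-2/3}\qquad\text{as }a\to\infty .
\end{equation}
The lower bound holds with probability tending to one in every coupling. Moreover, for each $k$ there is $c=c(\beta,k)$ such that for $a\ge1$
\begin{equation}\label{e:kol}
\sup_{t\in\R^k}\big|\PP(\lambda_{j,a}\le t_j,\ j\le k)-\PP(\lambda_j\le t_j,\ j\le k)\big|\le c\,a^{-2/3}.
\end{equation}
\end{theorem}

The expansion in \cite{Bor1} shows that the exponent in \eqref{e:kol} is sharp for $\beta=2$. We do not prove its sharpness for general $\beta$.

Our proofs use quadratic forms in place of the Riccati diffusions of \cite{DLV}, and almost all estimates are deterministic. The splitting of the noise in \eqref{e:VW} comes from \cite{RRV}. We also use two classical tools, the IMS localization identity and the proof of Weyl's law by Dirichlet decoupling (see \cite{CFKS,RS}). The exponent $1/6$ is caused by the slow decay of $s_k(\Ai^{-1})$, as is the lower bound for matrix approximations in \cite{Kwak}.

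Section \ref{s:forms} describes the two operators by their forms. Section \ref{s:main} derives the theorems from three propositions and two lemmas. The propositions are proved in Sections \ref{s:exp}--\ref{s:weyl}, and the lemmas, which concern the Brownian path, in Section \ref{s:bm}.

\section{The operators $\Ai$ and $\Ha$ as quadratic forms}\label{s:forms}

\subsection{Paths and conventions}

Put $\eps=a^{-1/3}$, $\sigma=2/\sqrt\beta$, $\jx=1+x$, $r=\jx^{1/10}$ and $\nabla_tf=f(\cdot+t)-f$. A \emph{path} is a continuous function $b$ on $\R_+$ with $b(0)=0$ and
\[
[b]:=\sup_x\frac{|b(x)|}{\jx^{3/5}}+\sup_{x,\ 0\le t\le1}\frac{|\nabla_tb(x)|}{r(x)}<\infty .
\]
For $0\le h\le1$ the shifted path $b_h=b(\cdot+h)-b(h)$ has $[b_h]\le3[b]$. Set
\begin{equation}\label{e:VW}
V=\nabla_1b,\qquad W(x)=b(x)-\int_x^{x+1}b,\qquad\text{so that}\quad b(x)=W(x)-W(0)+\int_0^xV .
\end{equation}
Then $|V|,|W|\le[b]\,r$.

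In the deterministic statements all paths satisfy $[b]\le M$, where $M\ge2$. The letter $C$, and the constant in $O(\cdot)$, stand for quantities bounded by $cM^c$ with $c$ absolute. They may change from line to line. We say that $\eps$ is \emph{small} if $\eps\le1/C$ for a suitable such $C$. The spectral parameter $z$ is real with $|z|\le C$.

We use the weights
\[
E=e^{\eps^2x},\qquad \omega=\eps^{-2}(E-1),\qquad w=1+\omega,
\]
with $\omega=x$ for $\eps=0$. For $\eps\le1$ they satisfy
\begin{equation}\label{e:wts}
\max(\jx,E)\le w\le E\jx,\qquad E\le1+\eps^2w,\qquad 0\le\omega-x\le\eps^2x\omega,\qquad w'=E .
\end{equation}
Let $\HH_\eps$ be the space of locally absolutely continuous $v$ with $v(0)=0$ and $\fn v\eps^2:=\int (Ev'^2+wv^2)<\infty$. Note that $\fn v0\le\fn v\eps$. We also need the stronger norm
\[
N_\eps(v)=\|(Ew)^{1/2}v'\|+\|wv\| .
\]
The \emph{form with coefficients $(P,S,U)$} is $(v,\phi)\mapsto\int_0^\infty \big(Pv'\phi'+S(v\phi)'+Uv\phi\big)$.

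\subsection{The two forms}

Let $q_0$ be the form on $\HH_0$ with coefficients $(1,-W,x-z+V)$. By Lemma \ref{l:coer} below it is closed and bounded from below, and we call the associated operator $A[b]-z$. The equation $(A[b]-z)\psi=f$ says that $\psi^{[1]}:=\psi'-W\psi$ is locally absolutely continuous and
\begin{equation}\label{e:ode}
(\psi^{[1]})'=-W\psi'+(x-z+V)\psi-f .
\end{equation}
For $b=\sigma B$ this is the operator $\Ai$ of \cite{RRV,DLV}. From \cite[Section 2]{DLV} we use that $\Ai$ is a.s.\ invertible. Its inverse has kernel $\psi_{\mathbf d}(x\wedge y)\psi_\infty(x\vee y)$, where $\psi_{\mathbf d}$ solves $\Ai\psi=0$ with $\psi(0)=0$, $\psi'(0)=1$. In particular $(\Ai^{-1}f)'(0)=\ip{\psi_\infty}f$.

The inverse of $\mathfrak G_{\beta,2a}$ on $L^2(m_{2a})$ has kernel $\int_0^{x\wedge y}s_{2a}$, see \cite{RR} or \cite[Section 2]{DLV}. Rescaling gives $\Ha=H_\eps[b]$ with $b(x)=\sigma a^{1/3}B_{2a}(a^{-2/3}x)$, where
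\[
H_\eps[b]=(\Gamma\Gamma^*)^{-1}-\eps^{-2},\qquad
\Gamma(x,y)=\exp\Big(-\frac{\eps^2x}2-\frac{x-y}\eps-\frac\eps2\big(b(x)-b(y)\big)\Big)\ind_{y\le x}.
\]
Thus, with $b=\sigma B$, the standard coupling compares $A[b]$ with $H_\eps[b]$. The shifted coupling compares it with $H_\eps[b_{\eps/2}]$.

We switch off the noise beyond $L=\eps^{-3}$. Let $\hat V=V\ind_{[0,L]}$, $\hat W=W\ind_{[0,L]}$ and $\hat b=\hat W-W(0)+\int_0^x\hat V$. Define $\hat\Gamma$ and $\hat H_\eps$ as above, using $\hat b$. Write
\[
R=(A[b]-z)^{-1},\qquad R_\eps=(H_\eps[b]-z)^{-1},\qquad \hat R_\eps=(\hat H_\eps-z)^{-1}.
\]

\begin{lemma}[Truncation of the noise]\label{l:trunc}
If $\eps$ is small and $\|\hat R_\eps\|\le C$, then $R_\eps$ exists and $\|R_\eps-\hat R_\eps\|_1\le\eps^{10}$.
\end{lemma}
\begin{proof}
For $y\le x\le L$ the two kernels agree, and $\eps|b(x)-b(y)|\le1+x-y$. For $x>L$ and $y\le x$ we have $\eps|b(x)-b(y)|\le4\eps M\jx^{3/5}\le\eps^2x/2$, and the same for $\hat b$. Integrating gives
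\[
\|\Gamma\|_2^2+\|\hat\Gamma\|_2^2\le C\eps^{-1},\qquad \|\Gamma-\hat\Gamma\|_2^2\le C\eps^{-1}e^{-1/(2\eps)}.
\]
So $G=\Gamma\Gamma^*$ and $\hat G=\hat\Gamma\hat\Gamma^*$ satisfy $\|G-\hat G\|_1\le C\eps^{-1}e^{-1/(4\eps)}$. Let $\mu=z+\eps^{-2}$. The operator $(1-\mu\hat G)^{-1}=1+\mu\hat R_\eps$ has norm $O(\eps^{-2})$, hence so does $(1-\mu G)^{-1}$. Finally, $R_\eps-\hat R_\eps=(1-\mu G)^{-1}(G-\hat G)(1-\mu\hat G)^{-1}$.
\end{proof}

Put $\rho=e^{-\eps\hat W}$ and $\eta=\frac\eps2(\hat V+\eps)$. Then $\|\rho-1\|_{L^\infty}\le C\eps^{7/10}$, so $\frac12\le\rho\le2$ for small $\eps$. Let $q_\eps$ be the form on $\HH_\eps$ with coefficients
\begin{equation}\label{e:PSU}
P=E\rho,\quad S=E\Big(\frac{\rho-1}\eps+\rho\eta\Big),\quad U=\rho(\omega-z)+E\big(\rho\hat V+\eps(\rho-1)+\rho\eta^2\big).
\end{equation}

\begin{lemma}[The Bessel form]\label{l:form}
For small $\eps$, the equation $(\hat H_\eps-z)u=f$ holds if and only if $v=\rho^{-1/2}u$ lies in $\HH_\eps$ and $q_\eps(v,\phi)=\ip{\rho^{1/2}f}\phi$ for all $\phi\in\HH_\eps$.
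\end{lemma}
\begin{proof}
The form of $(\hat\Gamma\hat\Gamma^*)^{-1}$ is $\|g\|^2$, defined on the functions $u=\hat\Gamma g$ with $g\in L^2$. In terms of $v$, this relation reads
\[
v(0)=0,\qquad g=(E\rho)^{1/2}\big(v'+(\eps^{-1}+\eta)v\big).
\]
The function $y=E^{1/2}v$ then solves $y'+(\eps^{-1}+\eps\hat V/2)y=\rho^{-1/2}g$, where the coefficient is bounded and at least $1$. So $g\in L^2$ if and only if $y\in H^1$, that is, $v\in\HH_\eps$. Expanding $\|g\|^2-(\eps^{-2}+z)\|u\|^2$ and subtracting $\int(\eps^{-1}Ev^2)'=0$ gives $q_\eps(v,v)$.
\end{proof}

\subsection{A priori bounds}

The next two lemmas include the case $\eps=0$, with $L=\infty$ and $\rho=1$.

\begin{lemma}[Coercivity]\label{l:coer}
If $0<\delta<1$ and $0\le\eps\le\delta^2/C$, then
\[
\big|q_\eps(v,v)-\fn v\eps^2\big|\le\delta\fn v\eps^2+C\delta^{-2}\|v\|^2 .
\]
\end{lemma}
\begin{proof}
Let $\hat r=r(x\wedge L)$, so that $\eps\hat r\le2\eps^{7/10}$. From \eqref{e:wts} and \eqref{e:PSU},
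\begin{equation}\label{e:crude}
|P-E|\le C\eps\hat rE,\qquad |S|\le CE\hat r,\qquad |U-w|\le C\eps\hat rw+CE\hat r,
\end{equation}
and $E\hat r^2\le\jx^{1/5}+4\eps^{7/5}w$. Now use $|S(v^2)'|\le\frac\delta2Ev'^2+C\delta^{-1}E\hat r^2v^2$ and $C\delta^{-1}\jx^{1/5}\le\frac\delta4w+C\delta^{-2}$.
\end{proof}

Applying this with $z=0$ and $\delta=1/2$, we fix $\Lambda=\Lambda(M)\le C$ such that
\begin{equation}\label{e:Lam}
\tfrac12\fn v\eps^2\le q_\eps(v,v)\le C\fn v\eps^2\qquad\text{when }z=-\Lambda,
\end{equation}
for $\eps$ zero or small. The form $\fn v0^2$ belongs to $-D^2+1+x$, whose eigenvalues are of order $k^{2/3}$. The min-max principle and Lemma \ref{l:trunc} therefore give
\begin{equation}\label{e:sv}
s_k\big((H_\eps[b]+\Lambda)^{-1}\big)\le Ck^{-2/3},\qquad C^{-1}k^{2/3}\le\lambda_k(A[b])+\Lambda\le Ck^{2/3}.
\end{equation}
Also $H_\eps[b]+\Lambda>0$. Indeed, an eigenvalue of $H_\eps[b]$ in $[-\eps^{-2},-\Lambda)$ would give $R_\eps$ an eigenvalue below $-\eps^2$, while $\hat R_\eps\ge0$.

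We call $z$ \emph{admissible} if $z=-\Lambda$, or if $z=0$ and $\|A[b]^{-1}\|\le M$. In both cases $s_k(R)\le Ck^{-2/3}$.

\begin{lemma}[Weighted estimate]\label{l:wt}
Let $\eps$ be zero or small. If $v\in\HH_\eps$ and $q_\eps(v,\phi)=\ip F\phi$ for all $\phi\in\HH_\eps$, then $N_\eps(v)\le C(\|F\|+\|v\|)$.
\end{lemma}
\begin{proof}
Let $\chi=\min(w,n)^{1/2}$. We have the identity
\[
q_\eps(\chi v,\chi v)=q_\eps(v,\chi^2v)+\int P\chi'^2v^2.
\]
By \eqref{e:wts}, $P\chi'^2\le\frac{E^3}{2w}\ind_{w<n}\le2+2\eps^6w\chi^2$. Since $\|\chi^2v\|\le\fn{\chi v}\eps$, Lemma \ref{l:coer} gives
\[
\tfrac12\fn{\chi v}\eps^2\le(\|F\|+C\|v\|)\fn{\chi v}\eps+2\|v\|^2+2\eps^6\fn{\chi v}\eps^2 .
\]
So $\fn{\chi v}\eps\le C(\|F\|+\|v\|)$. The bound on $P\chi'^2$ gives the same estimate for $\|E^{1/2}\chi v'\|$. Let $n\to\infty$.
\end{proof}

Define $\Omega(t)=\|\jx^{-3/4}\nabla_tb\|$.

\begin{lemma}[Regularity of the Airy resolvent]\label{l:reg}
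Let $z$ be admissible, $\psi=Rf$ with $\|f\|=1$, and $0\le t\le1$. Then
\begin{gather}
N_0(\psi)+\|\psi^{[1]}\|_{H^1}+\sup_x\jx^{3/4}|\psi(x)|\le C,\label{e:reg1}\\
\|\nabla_t\psi'-(\nabla_tb)\psi\|\le Ct,\qquad \|(\nabla_tb)R\|_2\le C\,\Omega(t).\label{e:reg2}
\end{gather}
\end{lemma}
\begin{proof}
The three bounds in \eqref{e:reg1} follow in turn from Lemma \ref{l:wt}, from \eqref{e:ode}, and from integrating $(\jx^{3/2}\psi^2)'$. The last of them says that the kernel of $R$ has $\int R(x,y)^2dy\le C\jx^{-3/2}$, which proves the Hilbert--Schmidt bound. For the remaining bound write
\[
\nabla_t\psi'=\nabla_t\psi^{[1]}+W(\cdot+t)\nabla_t\psi+(\nabla_tW)\psi .
\]
The first two terms have norm $O(t)$, and $\nabla_tW=\nabla_tb+O(tr)$ by \eqref{e:VW}.
\end{proof}

\section{Proof of the main theorems}\label{s:main}

We first state the five ingredients. For admissible $z$ define a bounded operator $T$ by
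\begin{equation}\label{e:T}
2\ip{Tf}g=\varphi'(0)\psi'(0)-\ip\varphi\psi-\ip{\varphi'}g-\ip f{\psi'},\qquad \varphi=Rf,\ \psi=Rg .
\end{equation}
For $b=\sigma B$ and $z=0$ this is the operator $\mathsf T$ of \eqref{e:T0}.

\begin{proposition}[First order expansion]\label{p:exp}
If $z$ is admissible and $\eps$ is small, then $R_\eps$ exists and $\|R_\eps-R-\eps T\|\le C\eps^2$. Moreover $s_k(T)\le Ck^{-1/2}$.
\end{proposition}

\begin{proposition}[Effect of the shift]\label{p:shift}
Let $\eps$ be small, $h=\eps/2$ and $3[b]\le M$. There is an operator $Z$ with $\|Z\|_2\le Ch\sup_{t\le h}\Omega(t)$ such that
\[
\big\|(H_\eps[b_h]+\Lambda)^{-1}-(A[b]+\Lambda)^{-1}-Z\big\|\le C\eps^2 .
\]
Moreover, for all $k\ge1$,
\begin{equation}\label{e:evdet}
\big|(\lambda_k(H_\eps[b_h])+\Lambda)^{-1}-(\lambda_k(A[b])+\Lambda)^{-1}\big|\le C\eps^2 .
\end{equation}
\end{proposition}

Let $n(t,X)$ be the number of singular values of $X$ larger than $t$.

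\begin{proposition}[Weyl law]\label{p:weyl}
Fix $M$ and $t>0$, and let $(\alpha_0,\alpha_1)$ be $(1,0)$, $(0,1)$ or $(1,-1)$. As $\eps\to0$,
\[
\eps^3\,n\big(t\eps^2,\alpha_0A[\tilde b]^{-1}+\alpha_1H_\eps[b]^{-1}\big)\to\frac1{2\pi}\Leb\Big\{(y,\xi)\in\R_+\times\R:\ \frac{\alpha_0}{\mathfrak a}+\frac{\alpha_1}{\mathfrak h}>t\Big\},
\]
uniformly over pairs of paths for which $[b]$, $[\tilde b]$, $\|H_\eps[b]^{-1}\|$ and $\|A[\tilde b]^{-1}\|$ are at most $M$.
\end{proposition}

Fix $f_0\in C_c^\infty(0,1)$ with $\|f_0\|=1$, and set $\Theta_t(X)=\|\nabla_t^2Xf_0\|_{L^2(0,1)}$. This is a seminorm in $X$, and $\Theta_t(X)\le4\|X\|$.

\begin{lemma}[The Brownian path]\label{l:bm}
Let $b=\sigma B$. Then $[b]$ has Gaussian tails. There are random variables $K<\infty$ and $\kappa>0$ such that a.s.
\[
\Omega(t)\le Kt^{1/2},\qquad \Theta_t(\Ai^{-1})\le Kt^{3/2}\qquad\text{for }0<t\le1,
\]
and $t^{-1/2}\Theta_t(\mathsf T)\to\kappa$ in probability as $t\to0$. In particular $\mathsf T\ne0$ a.s.
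\end{lemma}

\begin{lemma}[Anticoncentration]\label{l:weg}
Let $b=\sigma B$ and $j,m\ge1$. There is $c=c(\beta,j,m)$ such that $\PP\big(|\lambda_j-t|\le\delta(1+[b])^m\big)\le c\delta$ for all $t\in\R$ and $\delta>0$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{t:std} and \ref{t:shift}]
Let $b=\sigma B$ and $M=2+3[b]+\|\Ai^{-1}\|$. Below $K$ is a finite random constant, which may depend on $p$. Put $\gamma=1$ in the standard coupling and $\gamma=3/2$ in the shifted one. We claim that for large $a$
\begin{equation}\label{e:sk}
\|\Ha^{-1}\|\le K,\qquad s_k(\Delta_a)\le K\min\big(k^{-2/3},\ \eps^\gamma k^{-1/2}+\eps^2\big).
\end{equation}
In both couplings $(\Ha+\Lambda)^{-1}\to(\Ai+\Lambda)^{-1}$ in norm, by Propositions \ref{p:exp} and \ref{p:shift} and Lemma \ref{l:bm}. This gives the bound on $\|\Ha^{-1}\|$, and with \eqref{e:sv} the bound $Kk^{-2/3}$. In the standard coupling, the last bound and the stated properties of $\mathsf T$ follow from Proposition \ref{p:exp} with $z=0$ and Lemma \ref{l:bm}. In the shifted coupling we have $s_k(Z)\le k^{-1/2}\|Z\|_2\le K\eps^{3/2}k^{-1/2}$, and we use the identity
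\[
\Delta_a=(1+\Lambda\Ha^{-1})\big((\Ha+\Lambda)^{-1}-(\Ai+\Lambda)^{-1}\big)(1+\Lambda\Ai^{-1}).
\]
This proves \eqref{e:sk}.

Set $\varsigma_\eps(u)=\eps^{-2}s_{\lceil u\eps^{-3}\rceil}(\Delta_a)$ for $u>0$. Then
\begin{equation}\label{e:int}
\eps^{3-2p}\|\Delta_a\|_p^p=\int_0^\infty\varsigma_\eps^p\,du,\qquad \Leb\{\varsigma_\eps>t\}=\eps^3n(t\eps^2,\Delta_a).
\end{equation}
By Proposition \ref{p:weyl}, $\varsigma_\eps$ converges almost everywhere to the decreasing rearrangement $\varsigma$ of $1/\mathfrak a-1/\mathfrak h$ with respect to $d\xi\,dy/2\pi$. Note that $\int\varsigma^p=c_p^p$. Since $\varsigma_\eps\le Ku^{-2/3}$, dominated convergence gives $\int_\delta^\infty\varsigma_\eps^p\to\int_\delta^\infty\varsigma^p$ for $p>3/2$ and $0<\delta<1$. For the remaining terms, \eqref{e:sk} gives, for any $\ell\ge0$,
\begin{equation}\label{e:head}
\eps^{3-2p}\sum_{\ell<k\le\lceil\delta\eps^{-3}\rceil}s_k(\Delta_a)^p\le K(\delta+\eps^3)+K\eps^{3-(2-\gamma)p}\sum_{\ell<k\le\lceil\eps^{-3}\rceil}k^{-p/2}.
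\end{equation}
If $p<3/(2-\gamma)$, the last term tends to zero with $\ell=0$. For $p>2$ this is because the sum is bounded, and for $p\le2$ the term is at most $K\eps^{(\gamma-1/2)p}\log(1/\eps)$. Letting $\delta\to0$ proves the convergence to $c_p$ in both theorems.

If $\gamma=3/2$ and $p=6$, the right side of \eqref{e:head} is bounded. So $\|\Delta_a\|_p\le\|\Delta_a\|_6\le K\eps^{3/2}$ for all $p\ge6$.

Finally let $\gamma=1$. By Proposition \ref{p:exp}, $\eps^{-1}s_k(\Delta_a)\to s_k(\mathsf T)$ for each $k$, which settles $p=\infty$. For $p=3$ the last term of \eqref{e:head} is at most $K\ell^{-1/2}$. Letting $\eps\to0$, and then $\ell\to\infty$ and $\delta\to0$, gives the limit $\|\mathsf T\|_3^3+c_3^3$. For $3<p<\infty$, \eqref{e:sk} gives $\eps^{-p}\sum_{k>\ell}s_k(\Delta_a)^p\le K(\ell^{1-p/2}+\eps^{p-3})$, so the limit is $\|\mathsf T\|_p^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
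(i) Each of the four bounds in Proposition \ref{p:weyl} involves only one of the two paths. By \eqref{e:sk}, they hold in any coupling with probability close to one if $M$ is large and $\eps$ is small enough. Along any sequence of pairs satisfying them, \eqref{e:int} and Fatou's lemma give $\liminf\eps^{3-2p}\|\Delta_a\|_p^p\ge c_p^p$. This proves (i).

(ii) Fix $0<\delta<1$ and take $t=\delta\eps$. In the standard coupling, Theorem \ref{t:std} and Lemma \ref{l:bm} give
\[
\eps^{-3/2}\Theta_t(\Ai^{-1})\le K\delta^{3/2},\qquad \eps^{-3/2}\Theta_t(\Ha^{-1})\ge\kappa\delta^{1/2}-K\delta^{3/2}-o(1),
\]
where $o(1)$ tends to zero in probability. Hence each of the events
\[
\{\Theta_t(\Ai^{-1})\le\delta\eps^{3/2}\},\qquad\{\Theta_t(\Ha^{-1})\ge2\delta\eps^{3/2}\}
\]
has probability tending to one if we let $\eps\to0$ and then $\delta\to0$. These two probabilities do not depend on the coupling. On the intersection of the events, $4\|\Delta_a\|\ge\Theta_t(\Delta_a)\ge\delta\eps^{3/2}$.
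\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ev}]
The upper bound in \eqref{e:supk} follows from \eqref{e:evdet}, since by \eqref{e:sk} all eigenvalues stay away from $0$. For the lower bound take $k=\lceil\eps^{-3}\rceil$. Proposition \ref{p:weyl} gives $\eps^2\lambda_k\to t_0$ and $\eps^2\lambda_{k,a}\to t_1$, where
\[
\Leb\{\mathfrak a<t_0\}=\Leb\{\mathfrak h<t_1\}=2\pi.
\]
The convergence is a.s.\ in the shifted coupling, and in probability in any coupling. Since $\mathfrak h>\mathfrak a$ for $y>0$, we have $t_1>t_0$, and the lower bound follows.

For \eqref{e:kol} fix $k$ and take $M=2+3[b]$. By \eqref{e:sv} and \eqref{e:evdet} there are constants $c,m$ such that $\max_{j\le k}|\lambda_{j,a}-\lambda_j|\le c(1+[b])^m\eps^2$ whenever $c(1+[b])^m\eps\le1$. The latter fails with probability at most a constant times $\eps^2$, because $[b]$ has Gaussian tails. When it holds, the two events in \eqref{e:kol} can differ only if $|\lambda_j-t_j|\le c(1+[b])^m\eps^2$ for some $j\le k$. Apply Lemma \ref{l:weg}.
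\end{proof}

\begin{remark}
Let $\psi_k$ be the normalized eigenfunctions of $\Ai$. Proposition \ref{p:exp} and first order perturbation of a simple eigenvalue show that in the standard coupling
\[
\lambda_{k,a}=\lambda_k+\tfrac12a^{-1/3}\big(1-\psi_k'(0)^2\big)+O(a^{-2/3}).
\]
Gonzalez and Holcomb \cite{GH} showed that $\psi_k'(0)^2$ is the speed of $\lambda_k$ when the Dirichlet boundary is moved. This explains why a translation can remove the correction.
\end{remark}

\section{First order expansion of the resolvent}\label{s:exp}

Let $q_1$ be the form with coefficients $\big(-W,\ \frac12(W^2+V),\ -W(x-z+V)\big)$. It should not be confused with $q_\eps$, which is only used for small $\eps$. With $\mathcal D\phi=|\phi'|+\jx^{1/2}|\phi|$ we have
\begin{equation}\label{e:q1}
|q_1(\phi,\psi)|\le C\int\jx^{1/5}\,\mathcal D\phi\,\mathcal D\psi\le C\fn\phi0N_0(\psi).
\end{equation}

\begin{lemma}[Comparison of the forms]\label{l:cmp}
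For small $\eps$ and $N_\eps(v)<\infty$, the integral $q_\eps(v,\cdot)$ is a bounded functional on $\HH_0$, and
\begin{align*}
|(q_\eps-q_0)(v,\phi)|&\le C\eps N_\eps(v)\fn\phi0,\\
|(q_\eps-q_0-\eps q_1)(v,\psi)|&\le C\eps^2N_\eps(v)N_0(\psi).
\end{align*}
\end{lemma}
\begin{proof}
For a form $q$ with coefficients $(P,S,U)$ define the function
\[
\mathfrak s(q)=\frac{|P|}{(Ew)^{1/2}}+\frac{|S|}w+\frac{|U|}{w\jx^{1/2}} .
\]
Since $w\le E\jx$, the integrand of $q(v,\phi)$ is at most $\mathfrak s(q)\big((Ew)^{1/2}|v'|+w|v|\big)\mathcal D\phi$ in absolute value. From \eqref{e:wts} and \eqref{e:crude},
\begin{equation}\label{e:s1}
\mathfrak s(q_\eps)+\mathfrak s(q_0)\le C(\eps+\jx^{-1/2}),\qquad\mathfrak s(q_1)\le C .
\end{equation}
Let $(P_2,S_2,U_2)$ be the coefficients of $q_\eps-q_0-\eps q_1$. On $[0,L]$ we have $\rho=1-\eps W+O(\eps^2r^2)$ and $\frac{\rho-1}\eps+\rho\eta=-W+\frac\eps2(W^2+V)+O(\eps^2r^3)$. Hence
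\begin{align*}
P_2&=(E-1)\rho+O(\eps^2r^2),\qquad S_2=(E-1)O(r)+O(\eps^2r^3),\\
U_2&=\rho(\omega-x)+(\rho-1+\eps W)(x-z+V)+(E-1)\rho V+O(\eps^2Er^2).
\end{align*}
As $E-1=\eps^2\omega$, we obtain
\[
|P_2|\le C\eps^2w,\qquad|S_2|\le C\eps^2wr,\qquad|U_2|\le C\eps^2w\jx .
\]
These bounds also hold on $(L,\infty)$. There $q_\eps$ has coefficients $(E,\ \eps^2E/2,\ \omega-z+\eps^4E/4)$, and the terms containing $V$ or $W$ are controlled by $r^2\le\eps^2\jx$. Thus
\begin{equation}\label{e:s2}
\mathfrak s(q_\eps-q_0-\eps q_1)\le C\eps^2\jx^{1/2},
\end{equation}
which gives the second estimate. The first follows from $\mathfrak s(q_\eps-q_0)\le C\eps$. For $x\le\eps^{-2}$ this comes from \eqref{e:s2} and the bound on $\mathfrak s(q_1)$. For $x>\eps^{-2}$ it comes from \eqref{e:s1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exp}]
Let $u$ be in the domain of $\hat H_\eps$. Put $f=(\hat H_\eps-z)u$, $v=\rho^{-1/2}u$ and $\varphi=Rf$. Lemmas \ref{l:form} and \ref{l:wt} give $N_\eps(v)\le C(\|f\|+\|v\|)$. Compactly supported functions are dense in $\HH_0$, so the equation of Lemma \ref{l:form} extends to all $\phi\in\HH_0$. Therefore
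\begin{equation}\label{e:diff}
q_0(v-\varphi,\phi)=\ip f{(\rho^{1/2}-1)\phi}-(q_\eps-q_0)(v,\phi),\qquad\phi\in\HH_0 .
\end{equation}
By Lemma \ref{l:cmp} and $|\rho^{1/2}-1|\le C\eps r$, the right side is at most $C\eps(\|f\|+\|v\|)\fn\phi0$. Taking $\phi=R(v-\varphi)$ bounds $\|v-\varphi\|$. Taking next $\phi=v-\varphi$ and using Lemma \ref{l:coer}, we get $\fn{v-\varphi}0\le C\eps(\|f\|+\|v\|)$. For small $\eps$ this forces $\|v\|\le C\|f\|$. Hence $\|\hat R_\eps\|\le C$, and
\begin{equation}\label{e:vphi}
N_\eps(v)\le C\|f\|,\qquad\fn{v-\varphi}0\le C\eps\|f\| .
\end{equation}

Now let $\|f\|=\|g\|=1$ and $\psi=Rg$. Taking $\phi=\psi$ in \eqref{e:diff} gives
\[
\ip{(\hat R_\eps-R)f}g=\ip{(\rho^{1/2}-1)v}g+\ip f{(\rho^{1/2}-1)\psi}-(q_\eps-q_0)(v,\psi).
\]
On all of $\R_+$ we have $\rho^{1/2}-1=-\eps W/2+O(\eps^2\jx)$. Apply Lemma \ref{l:cmp}, and then replace $v$ by $\varphi$ using \eqref{e:q1} and \eqref{e:vphi}. The right side becomes $\eps\,\mathfrak t(f,g)+O(\eps^2)$, where
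\begin{equation}\label{e:t}
\mathfrak t(f,g)=-\tfrac12\ip{W\varphi}g-\tfrac12\ip f{W\psi}-q_1(\varphi,\psi).
\end{equation}
To identify $\mathfrak t$, we compute from \eqref{e:ode} that
\begin{align*}
\big(\varphi^{[1]}\psi^{[1]}-(x-z)\varphi\psi\big)'={}&-2W\varphi'\psi'+(W^2+V)(\varphi\psi)'-2W(x-z+V)\varphi\psi\\
&-f\psi^{[1]}-g\varphi^{[1]}-\varphi\psi .
\end{align*}
By \eqref{e:reg1}, the function being differentiated and its derivative are integrable. Integration gives
\[
2q_1(\varphi,\psi)=-\varphi'(0)\psi'(0)+\ip f{\psi^{[1]}}+\ip g{\varphi^{[1]}}+\ip\varphi\psi .
\]
Since $\psi^{[1]}+W\psi=\psi'$, we get $\mathfrak t(f,g)=\ip{Tf}g$. Lemma \ref{l:trunc} lets us replace $\hat R_\eps$ by $R_\eps$.

It remains to bound $s_k(T)$. Choose a spectral projection $\Pi$ of $R$ of rank $k$ with $\|R(1-\Pi)\|\le Ck^{-2/3}$. If $\Pi f=0$ and $\|f\|=1$, then $\|\varphi\|\le Ck^{-2/3}$, and Lemma \ref{l:coer} gives $\fn\varphi0\le Ck^{-1/3}$. Interpolating with $N_0(\varphi)\le C$ by H\"older's inequality,
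\[
\|\jx^{1/8}\mathcal D\varphi\|\le Ck^{-1/4},\qquad\|\jx^{1/4}\varphi\|\le Ck^{-1/2}.
\]
By \eqref{e:q1} and \eqref{e:t}, $\|(1-\Pi)T(1-\Pi)\|\le Ck^{-1/2}$. This operator differs from $T$ by an operator of rank at most $2k$, which completes the proof.
\end{proof}

\section{Shifting the noise}\label{s:shift}

In this section $z=-\Lambda$, $h=\eps/2$ and $\tau f=f(\cdot+h)$. The adjoint $\tau^*$ shifts to the right and fills $[0,h]$ with zero. Let $R^h$ and $T^h$ be the operators $R$ and $T$ for the path $b_h$. The functions \eqref{e:VW} for this path are $\tau V$ and $\tau W$.

\begin{lemma}[Moving the boundary]\label{l:move}
In operator norm,
\[
R^h+\eps T^h=\tau\big(R-hDR-h(DR)^*\big)\tau^*+O(h^2).
\]
\end{lemma}
\begin{proof}
Let $\|f\|=\|g\|=1$. Set $\psi=R\tau^*f$, $y=\tau\psi$, $\varphi=R^hf$ and $\phi=R^hg$. On $[0,h]$ the source $\tau^*f$ vanishes, so \eqref{e:ode} and \eqref{e:reg1} give $(\psi^{[1]})'=O(1)$ and $W\psi=O(h)$ there. Hence $\psi'=\psi'(h)+O(h)$ on $[0,h]$, and
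\[
y(0)=hy'(0)+O(h^2)=O(h).
\]
From now on $q_0$ and \eqref{e:ode} refer to the path $b_h$. The function $d=y-\varphi$ solves \eqref{e:ode} with source $-hy$, and $d(0)=y(0)$. Let $\chi=(1-x)_+$ and $e=d-d(0)\chi\in\HH_0$. The functional $q_0(e,\cdot)=-h\ip y\cdot-d(0)q_0(\chi,\cdot)$ has norm $O(h)$ on $\HH_0$. So $\fn e0=O(h)$ by \eqref{e:Lam}, and thus
\begin{equation}\label{e:dH1}
\|y-\varphi\|_{H^1}=O(h).
\end{equation}
Now \eqref{e:ode} gives $\|d^{[1]}\|_{H^1(0,1)}=O(h)$, whence $y'(0)=\varphi'(0)+O(h)$. Integrating by parts,
\[
\ip{(\tau R\tau^*-R^h)f}g=\ip dg=d(0)\phi'(0)-h\ip y\phi=h\big(\varphi'(0)\phi'(0)-\ip\varphi\phi\big)+O(h^2).
\]
Comparing with \eqref{e:T}, we find $R^h+\eps T^h=\tau R\tau^*-hDR^h-h(DR^h)^*+O(h^2)$. Finally, $DR^h=\tau DR\tau^*+O(h)$ by \eqref{e:dH1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:shift}]
By \eqref{e:Lam} we have $\|DR^{1/2}\|\le2$. Let $J\psi=\tau(\psi-h\psi')$ and $Y=JR^{1/2}$. Proposition \ref{p:exp} for the path $b_h$, together with Lemma \ref{l:move}, gives
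\begin{equation}\label{e:YY}
(H_\eps[b_h]+\Lambda)^{-1}=YY^*+O(h^2).
\end{equation}
For $\psi\in\HH_0$ we have
\[
\|J\psi\|^2-\|\psi\|^2=-\int_0^h\psi^2+h\psi(h)^2+h^2\int_h^\infty\psi'^2 .
\]
As $\psi(x)^2\le x\int_0^x\psi'^2$, this is at most $h^2\|\psi'\|^2$ in absolute value. Hence $Y^*Y=R+O(h^2)$. For bounded operators, define $s_k$ as the distance to the operators of rank less than $k$. Then $s_k$ is $1$-Lipschitz in operator norm, and $s_k(YY^*)=s_k(Y^*Y)$. Both resolvents in \eqref{e:evdet} are positive, so \eqref{e:evdet} follows.

Next, $(J-1)\psi=\int_0^h(\nabla_t\psi'-\nabla_h\psi')\,dt$. This shows that $\|(J-1)R^{1/2}\|\le Ch$, and therefore
\[
YY^*=R+(J-1)R+\big((J-1)R\big)^*+O(h^2).
\]
By \eqref{e:reg2}, $(J-1)R=\zeta R+O(h^2)$, where $\zeta$ is multiplication by $\int_0^h(\nabla_tb-\nabla_hb)\,dt$. The same display gives $\|\zeta R\|_2\le Ch\sup_{t\le h}\Omega(t)$. In view of \eqref{e:YY} we can take $Z=\zeta R+(\zeta R)^*$.
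\end{proof}

\section{Singular values of index of order $a$}\label{s:weyl}

\begin{proof}[Proof of Proposition \ref{p:weyl}]
We repeatedly use Ky Fan's inequality
\[
n(t+t',X+X')\le n(t,X)+n(t',X').
\]
Fix a small $\gamma>0$. Call $X$ an \emph{error} if $n(c\gamma^{1/2}\eps^2,X)\le c\gamma^{3/4}\eps^{-3}$ for all $\eps\le\eps_0(M,\gamma)$, with $c$ an absolute constant. A sum of boundedly many errors is an error.

Take $z=-\Lambda$. Let $Q_\eps$ be the operator on $L^2$ of the form $q_\eps$ built from $b$, and $Q_0$ that of $q_0$ built from $\tilde b$. Then $\hat R_\eps=\rho^{1/2}Q_\eps^{-1}\rho^{1/2}$. By \eqref{e:sv}, the operator $H_\eps^{-1}-R_\eps=\Lambda H_\eps^{-1}R_\eps$ has $s_k\le Ck^{-4/3}$, and so does $A^{-1}-Q_0^{-1}$. Also $\|R_\eps-\hat R_\eps\|\le\eps^{10}$ and $s_k(\hat R_\eps-Q_\eps^{-1})\le C\eps^{7/10}k^{-2/3}$. All these differences are errors, so it suffices to study $\alpha_0Q_0^{-1}+\alpha_1Q_\eps^{-1}$.

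Choose a partition $\gamma=y_0<\dots<y_m=1/\gamma$ of mesh at most $\gamma^3$, and put $x_j=y_j\eps^{-2}$. Impose Dirichlet conditions at the points $x_j$ in both forms. This changes each inverse by an operator of rank at most $m+1$, and splits it into a direct sum over the intervals.

On $[0,x_0]$ both forms are at least $\frac12\int v'^2$, by \eqref{e:Lam}. So each inverse has at most $\gamma^{3/4}\eps^{-3}$ eigenvalues above $\gamma^{1/2}\eps^2$. On $[x_m,\infty)$ each inverse has norm at most $2/x_m=2\gamma\eps^2$. These two blocks are errors.

For $v$ supported in $[x_{j-1},x_j]$ we have $\|v\|^2\le\gamma^{-1}\eps^2\fn v0^2$. Apply Lemma \ref{l:coer} with $\delta=\eps^{1/4}$, and then freeze the weights at $x_j$. For $\eps\le\eps_0(M,\gamma)$, the forms $q_0$ and $q_\eps$ agree up to factors in $[1-c\gamma^2,1+c\gamma^2]$ with
\[
\int \big(v'^2+\eps^{-2}y_jv^2\big)\qquad\text{and}\qquad\int \big(e^{y_j}v'^2+\eps^{-2}(e^{y_j}-1)v^2\big),
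\]
respectively. The frozen forms are at least $\gamma\eps^{-2}\|v\|^2$. Freezing therefore changes the inverses by at most $c\gamma\eps^2$ in norm, uniformly in $j$. This is again an error.

The two frozen operators are diagonal in the same sine basis. Their eigenvalues are $\eps^{-2}\mathfrak a(y_j,\xi)$ and $\eps^{-2}\mathfrak h(y_j,\xi)$, at the points $\xi=\pi l\eps^3/(y_j-y_{j-1})$, $l\ge1$. Let $\mathfrak p=\alpha_0/\mathfrak a+\alpha_1/\mathfrak h$, and let $F$ be the corresponding combination of the frozen inverses. Then for every $t>0$
\[
\lim_{\eps\to0}\eps^3n(t\eps^2,F)=\frac1{2\pi}\sum_{j=1}^m(y_j-y_{j-1})\Leb\{\xi\in\R:\mathfrak p(y_j,\xi)>t\}.
\]
The function $\mathfrak p$ is real analytic and non-constant for $y>0$, and $0<\mathfrak p\le1/\mathfrak a$. So the sets $\{\mathfrak p>t\}$ are bounded with null boundary, and their measure is continuous in $t$. As $\gamma\to0$, the Riemann sums converge to $\frac1{2\pi}\Leb\{\mathfrak p>t\}$, and by Ky Fan's inequality the errors do not affect the limit.
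\end{proof}

\section{Bounds for the Brownian path}\label{s:bm}

\begin{proof}[Proof of Lemma \ref{l:bm}]
The tail bound for $[b]$ follows from the reflection principle and a union bound over unit intervals.

The bound on $\Omega$ is a weighted form of the classical Besov regularity of Brownian motion. The variables $\nabla_tb(x)$ have variance $\sigma^2t$, and are independent at points more than $t$ apart. So $\Omega(t)^2$ has mean $2\sigma^2t$ and variance at most $ct^3$. By Chebyshev's inequality and the Borel--Cantelli lemma, $\sup_n2^{n/2}\Omega(2^{-n})<\infty$ a.s. Expanding $t$ in binary gives $\Omega(t)\le2\sum_{2^{-n}\le t}\Omega(2^{-n})\le Kt^{1/2}$.

Let $\varphi=\Ai^{-1}f_0$. By \eqref{e:reg2},
\[
\|\nabla_t^2\varphi\|\le t\|\nabla_t\varphi'\|\le Ct\big(\Omega(t)+t\big),
\]
which bounds $\Theta_t(\Ai^{-1})$. Next, \eqref{e:T0} gives
\[
2\mathsf Tf_0=\varphi'(0)\psi_\infty-\Ai^{-1}\varphi+\Ai^{-1}f_0'-\varphi^{[1]}-W\varphi .
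\]
The first four terms are continuously differentiable, and so are $\varphi$ and $W-b$. Hence $\nabla_t^2\mathsf Tf_0=-\frac12\varphi\,\nabla_t^2b$ up to an error of order $t$, uniformly on $[0,1]$. For a fixed interval $I$, the variable $t^{-1}\int_I(\nabla_t^2b)^2$ has mean $2\sigma^2|I|$ and variance at most $ct$. Approximating $\varphi^2$ uniformly by step functions, we get
\[
t^{-1}\Theta_t(\mathsf T)^2\to\kappa^2:=\frac{\sigma^2}2\int_0^1\varphi^2\qquad\text{in probability}.
\]
Since $f_0$ does not vanish identically on $(0,1)$, neither does $\varphi$. So $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:weg}]
Fix $n\ge1$. By \eqref{e:Lam} and \eqref{e:sv} there is $\ell=\ell_n\ge1$, polynomial in $n$, with the following property. For every path with $[b]<n$, the $j$th normalized eigenfunction satisfies $\int x\psi_j^2\le\ell/2$, and hence $\int_0^\ell\psi_j^2\ge1/2$.

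Write $b=b^\perp+Gg$, where $G=B(\ell)/\sqrt\ell$ and $g(x)=\sigma\min(x,\ell)/\sqrt\ell$. Then $G$ is standard normal and independent of $b^\perp$, and $[g]\le2\sigma$. In particular $[b^\perp]$ has Gaussian tails, uniformly in $\ell$.

Condition on $b^\perp$. By convexity, the values of $G$ for which $[b]<n$ form an interval. We have $A[b]=A[b^\perp]+Gg'$, and the eigenvalues are simple. So on this interval
\[
\partial_G\lambda_j=\int g'\psi_j^2\ge\frac{\sigma}{2\sqrt\ell}.
\]
The values of $G$ for which $[b]<n$ and $|\lambda_j-t|\le\delta(1+n)^m$ thus have Lebesgue measure at most $4\delta(1+n)^m\sqrt\ell/\sigma$. If also $[b]\ge n-1$, then $[b^\perp]\ge(n-1)/2$ or $|G|\ge(n-1)/(4\sigma)$. Therefore
\begin{multline*}
\PP\big(n-1\le[b]<n,\ |\lambda_j-t|\le\delta(1+[b])^m\big)\\
\le\frac{4\delta(1+n)^m\sqrt{\ell_n}}\sigma\Big(\PP\big([b^\perp]\ge\tfrac{n-1}2\big)+e^{-(n-1)^2/(32\sigma^2)}\Big).
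\end{multline*}
Summing over $n$ proves the lemma.
\end{proof}

\end{document}
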